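\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathcal P}
\newcommand{\tH}{\widetilde H}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Homotopy type of dense random complexes]{Homotopy type and universality of dense random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that dense random simplicial complexes are stably universal: for every finite complex $K$, an iterated suspension of $K$ splits off as a wedge summand, a.a.s. This holds throughout the medial regime, in a range of dimensions which is optimal up to additive constants, and also for the clique complex of $G(n,p)$ with $p$ fixed. In particular, almost no flag complex is a wedge of spheres, and almost every flag complex has torsion of any prescribed order. For the homogeneous medial regime, and for a set of $n$ of logarithmic density one, we determine the homotopy type. It is a wedge of spheres of one dimension and of complexes with $O((\ln\ln n)^2)$ vertices, whose types and multiplicities we describe.
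\end{abstract}

\maketitle

\section{Introduction}

Random simplicial complexes provide null models for systems with many-body interactions, and they give a meaning to the question of what a typical space looks like; see the survey \cite{BK}. Two of the main models are the clique complex $X(n,p)$ of the Erd\H os--R\'enyi graph \cite{Ka1} and the lower multi-parameter model \cite{CF,FMN}. This paper deals with their dense cases. These are $X(n,p)$ with $p$ fixed, and the \emph{medial regime} \cite{FM}, in which the probability parameters of all simplexes stay away from $0$ and $1$.

The question we address is that of the homotopy type. The usual first guess is a wedge of spheres. Kahle conjectured that $X(n,n^{-\alpha})$ is a wedge of $k$-spheres when $1/(k+1)<\alpha<1/k$ and $k\ge3$ is fixed. He proved the rational version \cite{Ka2}, and Malen \cite{Ma} showed that this complex collapses to dimension $k$. In the sparse multi-parameter model, the Betti number in one critical dimension dominates all the others \cite{CF}. In the medial regime, Farber and Mead \cite{FM} bounded the dimension and, for homogeneous parameters, confined the Betti numbers to a narrow range. Barmak and Farber \cite{BF} then proved that a medial regime complex is an iterated suspension and has topological complexity at most $2$. Their results place the complex in the stable range, but they do not say which stable homotopy type it has.

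Our main results are Theorems \ref{thm:medial}, \ref{thm:clique} and \ref{thm:type}. The first two show that in the dense case the first guess fails as badly as it can. Theorem \ref{thm:medial} states that \emph{for every finite complex $K$, a medial regime random complex $X$ satisfies
\[
X\simeq X'\vee\Sigma^sK
\]
for some complex $X'$, asymptotically almost surely (a.a.s.), for all $s$ in the range of dimensions where $X$ has homology, apart from a bounded number at each end.} Theorem \ref{thm:clique} gives such a splitting for $X(n,p)$. For $p=1/2$ this is the uniform distribution on flag complexes, so \emph{almost every flag complex has a suspension of any given finite complex as a wedge summand.} In both models the homology has torsion of any prescribed order, and any given non-zero Steenrod operation acts non-trivially.

Theorem \ref{thm:type} describes the whole homotopy type when all parameters are equal to $p$. It states that, \emph{for a set of $n$ of logarithmic density one, $X$ is a.a.s.\ a wedge of spheres of the critical dimension and of explicit complexes with $O((\ln\ln n)^2)$ vertices.} Whether a given small complex occurs is decided by comparing its density with $\log_{1/p}n$, and the theorem estimates its multiplicity.

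The closest earlier results concern sparse complexes. Kahle \cite{Ka1} retracted $X(n,p)$ onto the boundary of a cross-polytope, one of whose facets is a maximal clique. Our Lemma \ref{lm:split} develops this idea by prescribing the link of the facet. Kogan \cite{Ko1} used a simplicial suspension to show that any given non-zero Steenrod operation acts non-trivially in the sparse multi-parameter model, for suitable exponents depending on the operation. Torsion in \emph{induced subcomplexes} of random flag complexes was found in \cite{BEY}. As far as we know, no torsion was known in the homology of either of the dense models.

The proofs rest on two deterministic statements, given in \S\ref{sec:det}. The first splits off the suspended link of a simplex; together with second moment estimates it gives universality. The second decomposes a highly connected complex along its strongly connected components, which were used for related purposes in \cite{Ka1,Ma,Ko1,Ko2}. To apply it we need integral homology to vanish all the way up to the critical dimension, which is beyond the reach of the nerve arguments of \cite{BF}. We prove this in \S\ref{sec:conn} by showing that each new vertex kills a definite proportion of the remaining homology.

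The two universality theorems hold for all large $n$. The full decomposition is proved only for homogeneous parameters, and it omits the values of $n$ near which the critical dimension changes; see Remark \ref{rk:alln} and \S\ref{sec:open}.

\section{Links, clusters and wedge decompositions}\label{sec:det}

\subsection{Notation}
All complexes are finite, and homology has integer coefficients. For a simplicial complex $K$ we write $V(K)$ for the vertex set, $v(K)$ for the number of vertices, $f_j(K)$ for the number of $j$-simplexes, and $f(K)$ for the total number of non-empty simplexes. The $j$-skeleton is $K^{(j)}$, and the subcomplex induced on a set $U$ is $K[U]$. A simplex is identified with its vertex set and with the complex of its faces. We call $Y$ a \emph{wedge summand} of $X$ if $X\simeq X'\vee Y$ for some complex $X'$.

\subsection{Splitting off a link}

\begin{lemma}\label{lm:split}
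Let $\sigma\in X$ be a simplex with $s\ge2$ vertices and non-empty link $K=\lk_X(\sigma)$. Suppose that $X$ contains a join $D\ast K$, where $D$ is a contractible complex such that $\partial\sigma\subset D$ and $\sigma\notin D$. Then
\[
X\simeq X_\sigma\vee\Sigma^sK,
\]
where $X_\sigma\subset X$ consists of the simplexes not containing $\sigma$.
\end{lemma}

\begin{proof}
We have $X=X_\sigma\cup(\sigma\ast K)$, and the two parts meet in $\partial\sigma\ast K\cong\Sigma^{s-1}K$. The space $\sigma\ast K$ is a cone over $\partial\sigma\ast K$. Thus $X$ is the mapping cone of the inclusion $\partial\sigma\ast K\to X_\sigma$. This inclusion is null-homotopic, because it factors through the contractible complex $D\ast K\subset X_\sigma$.
\end{proof}

\begin{remark}\label{rk:iterate}
Suppose that several triples $(\sigma_i,D_i,K_i)$ satisfy the hypothesis of Lemma \ref{lm:split}, and that the complexes $D_i\ast K_i$ are pairwise disjoint. Passing from $X$ to $X_{\sigma_1}$ does not affect the other triples. Hence all the summands split off simultaneously.
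\end{remark}

\subsection{Blocks and clusters}
Fix an integer $k\ge2$. Call a simplex \emph{large} if its dimension exceeds $k$. Call two large simplexes \emph{adjacent} if they have a common $k$-dimensional face.

\begin{definition}
A \emph{block} is a non-empty complex which is the union of its large simplexes, and in which any two large simplexes are joined by a chain of adjacent ones. The \emph{clusters} of a complex $X$ are the blocks formed by the connected classes of large simplexes of $X$, together with their faces.
\end{definition}

The next lemma is a form of the growth process of \cite{Ka1,Ko1}.

\begin{lemma}\label{lm:growth}
Every block $A$ has a filtration by blocks $A_1\subset\dots\subset A_m=A$ such that $A_1$ is a $(k+1)$-simplex and $f(A_{j+1})-f(A_j)\le2^{k+2}$ for all $j$. Moreover,
\begin{equation}\label{eq:growth}
f(A)\ge(v(A)-k-1)\cdot2^{k+1}.
\end{equation}
\end{lemma}

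\begin{proof}
The $(k+1)$-faces of a large simplex are connected under adjacency. Two adjacent large simplexes have $(k+1)$-faces containing a common $k$-face. Hence the $(k+1)$-simplexes of $A$ can be ordered so that each, after the first, is adjacent to an earlier one. Add them with their faces in this order. Then add the remaining simplexes one at a time, by increasing dimension. Each step adds at most $2^{k+2}$ simplexes and at most one vertex. A step which adds a vertex adds $2^{k+1}$ simplexes containing it. Since (\ref{eq:growth}) holds for $A_1$, it holds for $A$.
\end{proof}

Every simplex of $X$ of dimension at least $k$ either is a maximal $k$-simplex or lies in exactly one cluster. Therefore, if $X$ has $a$ maximal $k$-simplexes, then
\begin{equation}\label{eq:quotient}
X/X^{(k-1)}=\bigvee_aS^k\ \vee\ \bigvee_CC/C^{(k-1)},
\end{equation}
where $C$ runs over the clusters of $X$. When $X$ is highly connected, this description lifts to $X$ itself.

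\begin{theorem}\label{thm:decomp}
Let $X$ be a $(k-1)$-connected simplicial complex with $a$ maximal $k$-simplexes, and let $r$ be the rank of $\tH_{k-1}(X^{(k-1)})$. If $a\ge2r$, then
\[
X\simeq\bigvee_{a-r}S^k\ \vee\ \bigvee_CC/C^{(k-1)}.
\]
\end{theorem}

\begin{proof}
Put $Y=X/X^{(k-1)}$ and $T=\bigvee_CC/C^{(k-1)}$, so that $H_k(Y)=\Z^a\oplus H_k(T)$. The homology sequence of the pair $(X,X^{(k-1)})$ gives isomorphisms $H_j(X)\cong H_j(Y)$ for $j>k$, and an exact sequence
\[
0\to H_k(X)\to H_k(Y)\stackrel{\delta}{\to}\Z^r\to0.
\]
The kernel of $\delta|_{\Z^a}$ is a direct summand of $\Z^a$ of rank at least $a-r\ge r$. So there is a basis $e_1,\dots,e_a$ of $\Z^a$ with $\delta(e_1)=\dots=\delta(e_r)=0$. Then $\delta$ maps
\[
G=\langle e_{r+1},\dots,e_a\rangle\oplus H_k(T)
\]
onto $\Z^r$. Choose $y_1,\dots,y_r\in G$ whose images form a basis, and put $e_i'=e_i+y_i$. The group $G'=\langle e'_1,\dots,e'_r\rangle$ is free of rank $r$, and
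\begin{equation}\label{eq:twosplit}
H_k(Y)=G'\oplus G=G'\oplus\ker\delta.
\end{equation}

Since $Y$ is $(k-1)$-connected, every class in $H_k(Y)$ is represented by a map $S^k\to Y$. Attach $(k+1)$-cells to $Y$ along $e_1',\dots,e_r'$, and call the result $Y'$. Then $H_k(Y')=H_k(Y)/G'$, and the other homology groups are unchanged. Consider the two maps
\[
X\longrightarrow Y'\longleftarrow\bigvee_{a-r}S^k\vee T,
\]
where the spheres on the right represent $e_{r+1},\dots,e_a$. By (\ref{eq:twosplit}) both induce isomorphisms in homology. All three spaces are simply connected, so both maps are homotopy equivalences.
\end{proof}

\section{Random simplicial complexes and prescribed patterns}

\subsection{The model}\label{sec:model}
Let $V$ be a finite set, usually $[n]=\{1,\dots,n\}$. For each non-empty $\sigma\subset V$ let $\xi_\sigma\in\{0,1\}$ be a random variable with $\PP(\xi_\sigma=1)=p_\sigma$, and let these variables be independent. The random complex $X$ of the \emph{lower model} consists of the sets $\sigma$ such that $\xi_\tau=1$ for all non-empty $\tau\subset\sigma$. The \emph{medial regime} is the case
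\[
0<p\le p_\sigma\le P<1,
\]
where $p$ and $P$ do not depend on $n$. We write $q=p^{-1}$. We shall use the following parts of Theorem 3.1 of \cite{FM}.

\begin{theorem}[Farber--Mead]\label{thm:FM}
A medial regime random complex $X$ on $[n]$ is a.a.s.\ simply connected and satisfies
\[
\dim X\le\log_2\ln n+\log_2\log_2\ln n-\log_2\ln(1/P).
\]
\end{theorem}

In the sequel, $n$ is assumed to be large whenever an inequality requires it.

\subsection{Patterns}
A \emph{pattern} consists of a set $W$ with $h$ elements and two disjoint families $\mathcal S_0,\mathcal S_1$ of non-empty subsets of $W$. For an injection $\psi:W\to[n]$, let $E_\psi$ be the event that $\xi_{\psi(S)}=0$ for all $S\in\mathcal S_0$ and $\xi_{\psi(S)}=1$ for all $S\in\mathcal S_1$. For $I\subset W$ put
\[
\pi_I=(1-P)^{a_0}\,p^{a_1},
\]
where $a_j$ is the number of members of $\mathcal S_j$ contained in $I$. We weight the occurrences of a pattern so that the second moment method applies to unequal parameters.

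\begin{lemma}\label{lm:pattern}
Let $U\subset[n]$ have $u$ elements and let $0<\eta\le1/2$. Assume that
\begin{equation}\label{eq:pattern}
\pi_I^{-1}\le(\eta u/h^2)^{|I|}\quad\text{for all non-empty } I\subset W.
\end{equation}
Let $M$ be the number of injections $\psi:W\to U$, and let $Z=\sum_\psi\mathbf 1_{E_\psi}/\PP(E_\psi)$ be the sum over these injections.
\begin{enumerate}
\item[(a)] One has $\E Z=M$ and $\Var Z\le2\eta M^2$.
\item[(b)] Let $B_\psi$ be events with $\PP(B_\psi\mid E_\psi)\le\eta$. With probability at least $1-36\eta$, there are at least $M\pi_W/2$ injections $\psi:W\to U$ for which $E_\psi$ holds and $B_\psi$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $\psi$ and $\psi'$, let $I=\psi'^{-1}(\psi(W))$. The conditions in $E_{\psi'}$ which come from sets $S\not\subset I$ are independent of $E_\psi$. The remaining conditions hold with probability at least $\pi_I$. Hence
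\[
\PP(E_\psi\cap E_{\psi'})\le\pi_I^{-1}\,\PP(E_\psi)\,\PP(E_{\psi'}).
\]
There are at most $h^i$ sets $I$ of size $i$. For fixed $\psi$ and $I$, the proportion of $\psi'$ with $\psi'(I)\subset\psi(W)$ is at most $(h/u)^i$. By (\ref{eq:pattern}) we get $\Var Z\le M^2\sum_{i\ge1}\eta^i\le2\eta M^2$, which proves (a).

By Chebyshev's inequality, $\PP(Z<3M/4)\le32\eta$. The part of $Z$ coming from those $\psi$ for which $B_\psi$ holds has expectation at most $\eta M$, so it exceeds $M/4$ with probability at most $4\eta$. Outside these two events the other terms of $Z$ add up to at least $M/2$. Each term is at most $\pi_W^{-1}$, and (b) follows.
\end{proof}

\section{Universality in the medial regime}

\begin{theorem}\label{thm:medial}
For $0<p\le P<1$ there is a constant $c\ge0$ with the following property. Call a pair $(K,s)$, consisting of the isomorphism type of a non-empty simplicial complex and an integer, admissible if
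\begin{equation}\label{eq:adm}
\log_2\ln n+c\ \le\ s\ \le\ \log_2\ln n+\log_2\log_2\ln n-\log_2f(K)-c.
\end{equation}
Then a medial regime random complex $X$ on $[n]$ a.a.s.\ satisfies
\[
X\simeq X'\ \vee\bigvee_{(K,s)\ \mathrm{admissible}}\ \bigvee_{\lfloor n^{1/5}\rfloor}\Sigma^sK
\]
for some subcomplex $X'\subset X$.
\end{theorem}

\begin{proof}
Put $\beta=\log_2\ln n$ and $\alpha=\max\{\ln(1/p),\,\ln(1/(1-P))\}$. Choose $c\ge0$ so that $2^c\ge20\alpha$ and $2^c\ge2/\ln(1/P)$. For an admissible pair, (\ref{eq:adm}) gives $f(K)\le\beta$, $s\le2\beta$ and
\begin{equation}\label{eq:adm2}
nP^{2^s}\le n^{-1},\qquad 5\alpha f(K)2^s\le\tfrac14\beta\ln n.
\end{equation}
In particular, the number of admissible pairs is at most $2\beta\cdot2^{\beta^2}=n^{o(1)}$.

Fix an admissible pair and a set $U\subset[n]$ with $\lceil n^{3/4}\rceil$ elements. Let
\[
W=V(K)\sqcup\sigma\sqcup\{w\},\qquad|\sigma|=s,
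\]
so that $h\le3\beta+1$. Let $\mathcal S_1$ be the set of non-empty simplexes of $\partial(\sigma\cup w)\ast K$. Let $\mathcal S_0$ consist of $\sigma\cup w$ and of the sets $\sigma\cup\tau$, where $\tau\subset V(K)$ is a minimal non-face of $K$. A minimal non-face is obtained by adding a vertex to a non-empty simplex. Hence
\[
|\mathcal S_1|+|\mathcal S_0|\le2^{s+1}(f(K)+1)+f(K)^2+1\le5f(K)2^s.
\]

We claim that $\pi_I^{-1}\le n^{i/4}$ whenever $|I|=i\ge1$. If $i\le\beta$, then $2^i/i\le2^\beta/\beta=\ln n/\beta$, and so $\ln\pi_I^{-1}\le\alpha2^i\le\frac i4\ln n$. If $i>\beta$, the claim follows from the second inequality in (\ref{eq:adm2}). Thus (\ref{eq:pattern}) holds with $\eta=n^{-1/3}$.

Let $B_\psi$ be the event that $\psi(\sigma)\cup x\in X$ for some $x\in[n]-\psi(W)$. For a given $x$ this requires $2^s$ variables, all indexed by sets containing $x$, to equal $1$. These variables are independent of $E_\psi$, so $\PP(B_\psi\mid E_\psi)\le nP^{2^s}\le\eta$.

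By Lemma \ref{lm:pattern}, with probability at least $1-36n^{-1/3}$ there is an injection $\psi:W\to U$ for which $E_\psi$ holds and $B_\psi$ fails. Identify $W$ with its image. The link of $\sigma$ in $X$ contains $K$. It contains neither $w$, nor a vertex outside $W$, nor a non-face of $K$. Hence it equals $K$, and the hypothesis of Lemma \ref{lm:split} holds with the cone $D=w\ast\partial\sigma$.

Finally, choose $\lfloor n^{1/4}/2\rfloor$ pairwise disjoint sets $U$, and assign $\lfloor n^{1/5}\rfloor$ of them to each admissible pair. The probability that the construction fails in one of them is $O(n^{-1/12})$. Remark \ref{rk:iterate} completes the proof.
\end{proof}

\begin{remark}
Let $K$ be a fixed non-empty complex with $\tH_*(K)\ne0$. Then both ends of the range (\ref{eq:adm}) are optimal up to additive constants. For the upper end this follows from Theorem \ref{thm:FM}. For the lower end it follows from Theorem \ref{thm:conn} below, applied with $k=\lfloor\log_2\log_qn\rfloor-1$.
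\end{remark}

\begin{remark}
Take $K$ to consist of three points. Then some Betti number of $X$ in positive dimension is at least $2$, a.a.s., which forces the topological complexity of $X$ to be at least $2$ by \cite[Lemma 17]{BF}. The opposite inequality is \cite[Theorem 16]{BF}. So the two questions at the end of \cite{BF} have affirmative answers.
\end{remark}

\section{Universality of random clique complexes}

The simplexes of $X(n,p)$ are the cliques of the random graph $G(n,p)$. In this section $p\in(0,1)$ may depend on $n$, and we write $\Lambda=\ln n$ and $q=p^{-1}$.

\begin{theorem}\label{thm:clique}
Let $v=v(n)\ge1$ be an integer such that
\begin{equation}\label{eq:v}
(p(1-p))^{-v}\le\Lambda^{0.01}.
\end{equation}
Then a.a.s.\ $\Sigma^sK$ is a wedge summand of $X(n,p)$, for every non-empty flag complex $K$ with at most $v$ vertices and every integer $s$ satisfying
\begin{equation}\label{eq:s}
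\Lambda^{0.6}\le np^s\le\Lambda^{0.9}.
\end{equation}
\end{theorem}

Integers $s$ satisfying (\ref{eq:s}) exist, since $q\le\Lambda^{0.01}$. For fixed $p$ one may take $v$ of order $\ln\ln n$.

\begin{proof}
Put $\lambda=np^s$, so that $s=\ln(n/\lambda)/\ln q$. By (\ref{eq:v}) we have $\Lambda^{-0.01}\le1-p\le\ln q\le\ln\Lambda$, and also $p(1-p)\le1/4$. Hence
\begin{equation}\label{eq:sizes}
\Lambda^{0.99}\le s\le\Lambda^{1.01},\qquad4v\le4^v\le\Lambda^{0.01}.
\end{equation}
The number of pairs $(K,s)$ is therefore $\exp(O(\ln^2\Lambda))$. It suffices to show that the conclusion fails for one given pair with probability at most $\exp(-\sqrt\Lambda)$. We may assume that $v(K)=v$.

Let $O$ be the join of $s$ copies of $S^0$, that is, the boundary of the $s$-dimensional cross-polytope. Let $H$ be the $1$-skeleton of the flag complex $O\ast K$. It has $h=2s+v$ vertices, and
\[
h\le3s,\qquad h\le\Lambda^{1.02},\qquad s+v\le0.51h.
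\]
Each vertex of $H$ has degree at most $v$ in the complement of $H$. The complement of any induced subgraph of $H$ has at most $s+v$ components.

\emph{Step 1: the number of copies of $H$.} Let $Z$ be the number of injections $\psi:V(H)\to[n]$ which map $H$ isomorphically onto an induced subgraph of $G(n,p)$. Call such injections embeddings. For two injections $\psi,\psi'$, put $I=\psi'^{-1}(\psi(V(H)))$ and $i=|I|$. Both can be embeddings only if the map $\phi=\psi^{-1}\psi':I\to V(H)$ sends $H[I]$ isomorphically onto an induced subgraph of $H$. In that case the probability that both are embeddings exceeds the product of the two probabilities by a factor of at most $q^{i^2/2}(1-p)^{-vi}$. For fixed $\psi$, the proportion of $\psi'$ giving a specified pair $(I,\phi)$ is at most $(2/n)^i$. If $N_i$ denotes the number of possible pairs $(I,\phi)$ with $|I|=i$, we obtain
\[
\frac{\Var Z}{(\E Z)^2}\le\sum_{i=1}^ht_i,\qquad t_i=N_i\left(\frac{2\,q^{i/2}}{n(1-p)^v}\right)^i.
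\]

For $i\le s$ we use $N_i\le h^{2i}$ and $q^{i/2}\le q^{s/2}\le\sqrt n$. This gives $t_i\le n^{-i/3}$.

Now let $s<i\le h$. There are at most $2^h$ sets $I$. To specify $\phi$, first choose the image of one vertex in each component of the complement of $H[I]$. Then extend along the edges of that complement, with at most $v$ choices for each further vertex. Thus $N_i\le h^{s+v}(2v)^h$. The logarithm of $(q^{i/2}/n)^i$ is convex in $i$, so
\[
(q^{i/2}/n)^i\le\max\{n^{-s/2},\ (q^{v/2}/\lambda)^h\}\le(q^v\Lambda^{-0.6})^h.
\]
By (\ref{eq:v}) and (\ref{eq:sizes}),
\[
t_i\le h^{s+v}\left(4v\,(p(1-p))^{-v}\Lambda^{-0.6}\right)^h\le\Lambda^{0.53h}\Lambda^{-0.58h}=\Lambda^{-0.05h}.
\]
Altogether, $\Var Z/(\E Z)^2\le2n^{-1/3}+e^{-h}$.

\emph{Step 2: planting.} Let $\PP^*$ be the law of the graph obtained by choosing an injection $\psi$ uniformly at random and conditioning $G(n,p)$ on $\psi$ being an embedding. The density of $\PP^*$ with respect to the law $\PP$ of $G(n,p)$ is $Z/\E Z$. Hence, for every event $E$,
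\begin{equation}\label{eq:tv}
|\PP(E)-\PP^*(E)|\le\E\,|Z/\E Z-1|\le2n^{-1/6}+e^{-s}.
\end{equation}
So we may fix $\psi$, identify $H$ with its image, and assume that all pairs not contained in $V(H)$ are edges independently with probability $p$.

\emph{Step 3: a facet with link $K$.} Let $R$ be the number of facets of $O$ whose $s$ vertices have no common neighbour outside $V(H)$. Each of the $2^s$ facets has this property with probability $(1-p^s)^{n-h}$. Two facets which differ in $d$ of the $s$ factors both have it with probability
\[
(1-2p^s+p^{s+d})^{n-h}\le(1-p^s)^{2(n-h)}\exp(2\lambda p^d).
\]
By Hoeffding's inequality, the proportion of pairs of facets with $d<s/4$ is at most $e^{-s/8}$. For the other pairs $p^d\le(\lambda/n)^{1/4}$. Since $2\lambda\le s/40$, we get
\[
\frac{\E R^2}{(\E R)^2}\le e^{2\lambda-s/8}+\exp(2\lambda^{5/4}n^{-1/4})\le1+e^{-s/10}+n^{-1/5}.
\]
Thus $R=0$ with probability at most $e^{-s/10}+n^{-1/5}$.

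Let $\sigma$ be a facet counted by $R$. The common neighbours of its vertices are exactly the vertices of $K$, so its link is $K$. The complex $D$ obtained from the sphere $O$ by removing the open facet $\sigma$ is contractible. By Lemma \ref{lm:split}, $\Sigma^sK$ is a wedge summand. Together with (\ref{eq:tv}), this bounds the probability of failure in $G(n,p)$ by
\[
e^{-s/10}+n^{-1/5}+2n^{-1/6}+e^{-s}\le\exp(-\sqrt\Lambda).\qedhere
\]
\end{proof}

\begin{corollary}
Let $X$ be either a medial regime random complex or $X(n,p)$ with $p\in(0,1)$ fixed. Fix a non-empty finite complex $K$, a finitely generated abelian group $G$, and a non-zero element $\Theta$ of the Steenrod algebra at some prime. Then a.a.s.:
\begin{enumerate}
\item[(a)] an iterated suspension of $K$ is a wedge summand of $X$;
\item[(b)] $G$ is a direct summand of some homology group of $X$;
\item[(c)] $\Theta$ acts non-trivially on the cohomology of $X$;
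\item[(d)] $X$ is not homotopy equivalent to a wedge of spheres and Moore spaces.
\end{enumerate}
In particular, each of these statements holds for a proportion tending to $1$ of all flag complexes with vertex set $[n]$.
\end{corollary}

\begin{proof}
The barycentric subdivision of $K$ is a flag complex, so (a) follows from Theorems \ref{thm:medial} and \ref{thm:clique}. For (b) take $K$ with $H_1(K)=G$. For (c) take a finite complex on whose reduced cohomology $\Theta$ is non-zero, and recall that $\Theta$ commutes with suspension. Statement (d) follows from (c) with $\Theta=Sq^2$. The last assertion is the case $p=1/2$.
\end{proof}

\section{HMR random complexes and their homotopy type}\label{sec:hmr}

\subsection{}
Following \cite{BF}, we call $X$ a \emph{homogeneous medial regime} (HMR) random complex if all the parameters $p_\sigma$ equal a fixed number $p\in(0,1)$. Put $L=\log_qn$, and let $k\ge2$ be the least integer such that
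\begin{equation}\label{eq:k}
L\le(1-1/k)\cdot2^{k+1}.
\end{equation}
For large $n$, minimality gives $L>(1-\frac1{k-1})2^k\ge2^{k-1}$. Thus $k=\log_2\ln n+O(1)$. From (\ref{eq:k}) we also obtain
\begin{equation}\label{eq:subcritical}
np^{2^{k+1}}\le q^{-L/k}.
\end{equation}

\begin{definition}
The integer $n$ is \emph{regular} if $np^{2^k}\ge(\ln n)^4$.
\end{definition}

For large regular $n$, the number $k$ is the critical dimension of \cite{BF}, in which the expected number of simplexes is largest. For each $k$, the logarithms of the corresponding non-regular $n$ lie in an interval of length $O(2^k/k)$. Hence the sum of $1/n$ over the non-regular $n\le N$ is $o(\ln N)$. In other words, the regular integers have logarithmic density $1$.

\subsection{}
From now on blocks and clusters are taken with respect to this $k$. The \emph{density} of a non-empty complex $A$ is
\[
\rho(A)=\max_{B}f(B)/v(B),
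\]
where $B$ runs over the non-empty subcomplexes of $A$. It plays the role of the maximal density in the small subgraph problem for random graphs \cite[Chapter 3]{JLR}. For a block $A$, let $m_A$ be the number of clusters of $X$ isomorphic to $A$.

\begin{theorem}\label{thm:type}
An HMR random complex $X$ on $[n]$ has the following properties, a.a.s.
\begin{enumerate}
\item[(a)] Every cluster $C$ satisfies $\rho(C)<L+L^{2/3}$ and $v(C)\le2k^2$.
\item[(b)] Every block $A$ with $\rho(A)\le L-L^{2/3}$ occurs as a cluster, and
\[
m_A=n^{v(A)}\,p^{f(A)}\,e^{O(\sqrt{\ln n})},
\]
where the implied constant depends only on $p$.
\item[(c)] If $n$ is regular, then
\[
X\simeq\bigvee_bS^k\ \vee\ \bigvee_A\ \bigvee_{m_A}A/A^{(k-1)},\qquad b=(1+o(1))\binom n{k+1}p^{2^{k+1}-1},
\]
where $A$ runs over the isomorphism types of blocks. Moreover, $\sum_Am_A=o(b)$.
\end{enumerate}
\end{theorem}

The proof is given in \S\S\ref{sec:conn}--\ref{sec:proof}. Note that $A/A^{(k-1)}$ is homotopy equivalent to the simplicial complex obtained from $A$ by coning off $A^{(k-1)}$, which has only one more vertex.

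\begin{example}
For $j>k$, the boundary $A$ of a $(j+1)$-simplex is a block of density $(2^{j+2}-2)/(j+2)$. The space $A/A^{(k-1)}$ is a wedge of one $j$-sphere and some $k$-spheres. As long as the density is at most $L-L^{2/3}$, these blocks contribute $n^{j+2}p^{2^{j+2}}e^{O(\sqrt{\ln n})}$ spheres of dimension $j$.
\end{example}

\begin{remark}\label{rk:alln}
Parts (a) and (b) hold for all $n$, so (\ref{eq:quotient}) describes $X/X^{(k-1)}$ for all $n$. In particular, $H_j(X)\cong\bigoplus_CH_j(C)$ for $j>k$, and the same formula holds for the torsion subgroups when $j=k$. By Theorem \ref{thm:conn}, $X$ is a.a.s.\ $(k-2)$-connected for all $n$. Thus, for non-regular $n$, the only homological data not covered are $H_{k-1}(X)$ and the rank of $H_k(X)$.
\end{remark}

\section{Vanishing of homology below the critical dimension}\label{sec:conn}

\begin{theorem}\label{thm:conn}
Let $k=k(n)$ be any positive integer with $np^{2^k}\ge(\ln n)^4$. Then a medial regime random complex on $[n]$ is a.a.s.\ $(k-1)$-connected.
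\end{theorem}

Call a complex \emph{$i$-acyclic} if its reduced homology vanishes in the dimensions $-1,\dots,i$. Thus $(-1)$-acyclic means non-empty. Fix $n$. Let $F_i(m,p)$ be the supremum of the probability that a complex in the lower model is not $i$-acyclic. The supremum is taken over all sets $V$ with $m\le|V|\le n$ and all systems of parameters in $[p,1]$, and it is $0$ if $m>n$.

\begin{lemma}\label{lm:rec}
For $0\le i\le n$ and $m\ge1$,
\[
F_i(4m,p)\le n^{2i+4}\left(F_{i-1}(m,p^2)+\exp(-mp^{2^{i+1}})\right).
\]
\end{lemma}

Step 2 of the proof is an acyclic carrier construction. The passage from fields to $\Z$ at the end of Step 3 follows Hoffman, Kahle and Paquette \cite{HKP}.

\begin{proof}
Write $F=F_{i-1}(m,p^2)$ and $\theta=p^{2^{i+1}}$. Order $V$ so that it begins with a set $V_1$ of $m$ elements, continues with a set $V_0$ of $m$ elements, and then with elements $w_1,\dots,w_{2m}$. Put $Y=X[V_1\cup V_0]$.

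\emph{Step 1: adding vertices creates no homology.} For $x\in V-V_1$, consider the variables $\xi_\nu\xi_{\nu\cup x}$, where $\nu$ runs over the non-empty sets of predecessors of $x$. They define a complex in the lower model with parameters at least $p^2$. When $x$ is added to the subcomplex of $X$ induced on its predecessors, either nothing changes or a cone is attached over this complex. Attaching a cone over an $(i-1)$-acyclic subcomplex induces an isomorphism on $\tH_j$ for $j<i$ and an epimorphism for $j=i$. Also, $X[V_1]$ is $(i-1)$-acyclic with probability at least $1-F$. Hence, outside an event of probability at most $nF$, the complex $X$ is $(i-1)$-acyclic and both maps
\begin{equation}\label{eq:onto}
\tH_i(X[V_1])\to\tH_i(Y)\to\tH_i(X)
\end{equation}
are onto.

\emph{Step 2: generators adapted to a new vertex.} Let $w$ be one of the $w_t$, and let $\tau\subset V_1$, possibly empty. Define a complex $Y^w_\tau$ in the lower model on $V_0\cup\tau$ by means of the variables
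\[
\xi'_\nu=\xi_\nu\xi_{\nu\cup w}\ \text{ if }\nu\cap V_0\ne\emptyset,\qquad\xi'_\nu=1\ \text{ if }\nu\subset\tau.
\]
Its parameters are at least $p^2$. It contains the simplex $\tau$, and it increases with $\tau$. If $\tau$ is empty or belongs to $X$, then $Y^w_\tau\subset Y$. If in addition
\begin{equation}\label{eq:select}
\xi_{\nu\cup w}=1\quad\text{for all }\nu\subset\tau,\text{ including }\nu=\emptyset,
\end{equation}
then $Y^w_\tau$ lies in $\Gamma_w=\lk_X(w)\cap Y$. Here we set $\Gamma_w=\emptyset$ if $w$ is not a vertex of $X$.

Outside an event of probability at most $n^{i+1}F$, all the complexes $Y^w_\tau$ with $|\tau|\le i$ are $(i-1)$-acyclic. Condition on all the variables except the $\xi_{\nu\cup w_t}$ with $\nu\subset V_1$ and $1\le t\le2m$. This fixes $Y$ and all the $Y^w_\tau$. Assume that the acyclicity just mentioned holds and that the first map in (\ref{eq:onto}) is onto.

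Work in the augmented chain complex, in which $\emptyset$ has degree $-1$. For each $w$, and each simplex $\tau$ of $X[V_1]$ with $0\le|\tau|\le i$, choose inductively a chain $\gamma^w(\tau)$ of degree $|\tau|$ in $Y^w_\tau$ such that
\[
\partial\gamma^w(\tau)=\tau-\gamma^w(\partial\tau).
\]
Here $\gamma^w$ is extended linearly. The choice is possible because the right-hand side is a cycle in $Y^w_\tau$ of degree at most $i-1$. For an $i$-simplex $\tau$ of $X[V_1]$, the chain $z^w_\tau=\tau-\gamma^w(\partial\tau)$ is an $i$-cycle in $Y^w_\tau$. Any $i$-cycle $\sum a_\tau\tau$ of $X[V_1]$ equals $\sum a_\tau z^w_\tau$. Therefore, for each $w$, the classes of the cycles $z^w_\tau$ generate $\tH_i(Y)$.

These cycles depend only on the variables on which we have conditioned. By (\ref{eq:select}), each $z^w_\tau$ lies in $\Gamma_w$ with conditional probability at least $\theta$. The unconditioned variables belonging to different $w$ are independent.

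\emph{Step 3: killing the homology.} Let $Q_t$ be the quotient of $\tH_i(Y)$ by the images of $\tH_i(\Gamma_{w_1}),\dots,\tH_i(\Gamma_{w_t})$. The second map in (\ref{eq:onto}) factors through $Q_{2m}$, so it remains to bound the probability that $Q_{2m}\ne0$.

Let $\F$ be a field, and put $d_t=\dim(Q_t\otimes\F)\le n^{i+1}$. Expose the variables belonging to $w_1,\dots,w_t$, and choose a basis of $Q_t\otimes\F$ among the images of the cycles $z^{w_{t+1}}_\tau$. Each element of this basis dies in $Q_{t+1}\otimes\F$ with probability at least $\theta$. Hence the conditional expectation of $d_{t+1}$ is at most $(1-\theta)d_t$. It follows that, given the variables belonging to $w_1,\dots,w_t$, where $t\le m$,
\begin{equation}\label{eq:field}
\PP(d_{t+m}>0)\le n^{i+1}e^{-\theta m}.
\end{equation}

Taking $\F=\mathbb Q$ and $t=0$, we see that $Q_m$ is finite except with probability $n^{i+1}e^{-\theta m}$. Suppose it is finite. It embeds in $\tH_i$ of the simplicial complex obtained from $Y$ by attaching cones over $\Gamma_{w_1},\dots,\Gamma_{w_m}$. The order of the torsion subgroup of this homology group divides a non-zero minor of the boundary matrix $\partial_{i+1}$. That matrix has at most $n^{i+1}$ rows, and its columns have norm $\sqrt{i+2}$. By Hadamard's inequality, $|Q_m|\le(i+2)^{n^{i+1}/2}$, so at most $n^{i+2}$ primes divide $|Q_m|$.

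If $Q_{2m}\ne0$, then $Q_{2m}\otimes\F_\ell\ne0$ for one of these primes $\ell$. Applying (\ref{eq:field}) with $t=m$ to each of them, we conclude that
\[
\PP(Q_{2m}\ne0)\le(1+n^{i+2})\,n^{i+1}e^{-\theta m}\le n^{2i+4}e^{-\theta m}.
\]
Adding the exceptional probabilities from Steps 1 and 2 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
We have $F_{-1}(m,p)\le e^{-mp}$. Since $(p^2)^{2^i}=p^{2^{i+1}}$, Lemma \ref{lm:rec} and induction on $i$ give
\[
F_i(4^{i+1}m,p)\le n^{(i+3)^2}\exp(-mp^{2^{i+1}}).
\]
Take $i=k-1$ and $m=\lfloor n/4^k\rfloor$. The hypothesis implies that $2^k=O(\ln n)$. Hence $mp^{2^k}$ is at least a positive constant times $(\ln n)^2$, whereas $(k+2)^2\ln n=o((\ln n)^2)$. So $X$ is a.a.s.\ $(k-1)$-acyclic. It is a.a.s.\ simply connected by Theorem \ref{thm:FM}, and the Hurewicz theorem applies.
\end{proof}

\section{Counting clusters}

We return to the notation of \S\ref{sec:hmr}. Let $\mathcal B$ be the set of isomorphism types of blocks $A$ with $f(A)\le5k^22^k$. By (\ref{eq:growth}), such blocks have at most $3k^2$ vertices.

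\begin{lemma}\label{lm:light}
A block $A$ with $\rho(A)<L+L^{2/3}$ satisfies $v(A)\le2k^2$ and $f(A)\le4k^22^k$.
\end{lemma}

\begin{proof}
By (\ref{eq:k}) we have $L+L^{2/3}\le(1-1/k+1/k^2)2^{k+1}$. Hence (\ref{eq:growth}) gives
\[
v(A)-k-1\le(1-1/k+1/k^2)\,v(A).
\]
Thus $v(A)\le k^2(k+1)/(k-1)\le2k^2$, and $f(A)\le2^{k+1}v(A)\le4k^22^k$.
\end{proof}

The next lemma allows a union bound over all of $\mathcal B$. We use the Kruskal--Katona theorem in the form of Lov\'asz \cite[Problem 13.31]{Lo}: if a complex has $\binom xt$ simplexes with $t$ vertices, where $x\ge t$ is real, then it has at least $\binom xj$ simplexes with $j$ vertices for $1\le j\le t$.

\begin{lemma}\label{lm:few}
There is a number $N=\exp(O(\ln^2k))$ such that every $A\in\mathcal B$ has at most $N$ simplexes of dimension at least $k$. Consequently $3k^2N\le\sqrt L$ and $|\mathcal B|\le e^{\sqrt L}$.
\end{lemma}

\begin{proof}
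Suppose that $A\in\mathcal B$ has $\binom xt\ge1$ simplexes with $t\ge k+1$ vertices. Since $2^t-1\le f(A)$, we have $t\le2k$. For $j=\lfloor t/2\rfloor\ge k/2$,
\[
5k^22^k\ge\binom xj\ge\binom tj\left(\frac xt\right)^j\ge\frac{2^t}{t+1}\left(\frac xt\right)^j.
\]
Thus $(x/t)^j\le5k^2(2k+1)$, which gives $x=t+O(\ln k)$. Hence
\[
\binom xt\le\lceil x\rceil^{\lceil x\rceil-t}=\exp(O(\ln^2k)).
\]
Summing over $t$ proves the first statement. We have $3k^2N\le\sqrt L$ because $L\ge2^{k-1}$. Finally, a block in $\mathcal B$ is determined by its large simplexes, which are at most $N$ subsets of a set with $3k^2$ elements. So $|\mathcal B|\le2^{3k^2N}\le e^{\sqrt L}$.
\end{proof}

\begin{lemma}\label{lm:exist}
Let $A$ be a block with $\rho(A)\le L-L^{2/3}$, and let $\eta=q^{-L^{2/3}/2}$. With probability at least $1-36\eta$,
\[
m_A\ge n^{v(A)}p^{f(A)}e^{-O(\sqrt L)},
\]
where the implied constant depends only on $p$.
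\end{lemma}

\begin{proof}
By Lemma \ref{lm:light}, $A\in\mathcal B$. We apply Lemma \ref{lm:pattern} with $U=[n]$, $P=p$ and $W=V(A)$, so that $h\le2k^2$. Let $\mathcal S_1$ be the set of non-empty simplexes of $A$. Let $\mathcal S_0$ consist of the sets $\tau\cup x\notin A$, where $\tau\in A$, $\dim\tau\ge k$ and $x\in W$. By Lemma \ref{lm:few}, $|\mathcal S_0|\le hN\le\sqrt L$.

A non-empty set $I\subset W$ contains at most $\rho(A)|I|$ members of $\mathcal S_1$. Since $q^L=n$, we obtain
\[
\pi_I^{-1}\le\left(n\,q^{-L^{2/3}}(1-p)^{-\sqrt L}\right)^{|I|}\le(\eta n/h^2)^{|I|}.
\]
Let $B_\psi$ be the event that $\psi(\tau)\cup x\in X$ for some $k$-simplex $\tau\in A$ and some $x\notin\psi(W)$. By (\ref{eq:subcritical}),
\[
\PP(B_\psi\mid E_\psi)\le N\,np^{2^{k+1}}\le Nq^{-L/k}\le\eta.
\]

Suppose that $E_\psi$ holds and $B_\psi$ fails, and let $\sigma\in X$ contain a $k$-simplex of $\psi(A)$. Then $\sigma\subset\psi(W)$. Add the other vertices of $\sigma$ to that $k$-simplex one at a time. By the definition of $\mathcal S_0$, we never leave $\psi(A)$, so $\sigma\in\psi(A)$. This shows that $\psi(A)$ is a cluster of $X$.

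Each cluster arises from at most $h!$ injections. By Lemma \ref{lm:pattern}(b), with probability at least $1-36\eta$,
\[
m_A\ge\frac12\binom nh\,p^{f(A)}(1-p)^{\sqrt L}.
\]
Since $\binom nh\ge(n/h)^h$ and $h\ln h=O(\sqrt L)$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm:type}}\label{sec:proof}

\begin{proof}
(a) A complex $A$ with $\rho(A)\ge L+L^{2/3}$ has a non-empty subcomplex $B$ with $f(B)\ge(L+L^{2/3})v(B)$. So the probability that $X$ contains a copy of $A$ is at most
\[
n^{v(B)}p^{f(B)}\le q^{-L^{2/3}}.
\]
By Lemma \ref{lm:few}, a.a.s.\ $X$ contains no block from $\mathcal B$ of density at least $L+L^{2/3}$.

By Lemma \ref{lm:growth}, a block outside $\mathcal B$ contains a block $A\in\mathcal B$ with
\[
f(A)>5k^22^k-2^{k+2}>4k^22^k.
\]
By Lemma \ref{lm:light}, this $A$ has density at least $L+L^{2/3}$. Hence a.a.s.\ every cluster of $X$ belongs to $\mathcal B$ and has density less than $L+L^{2/3}$. The bound on the number of vertices follows from Lemma \ref{lm:light}.

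(b) The blocks in question belong to $\mathcal B$, and $|\mathcal B|\le e^{\sqrt L}$. So the lower bound of Lemma \ref{lm:exist} holds a.a.s.\ for all of them at once. That bound is positive, so each of them occurs. For the upper bound, note that $\E m_A\le n^{v(A)}p^{f(A)}$. By Markov's inequality, a.a.s.\ $m_A\le e^{2\sqrt L}n^{v(A)}p^{f(A)}$ for all $A\in\mathcal B$.

(c) Write $f_j=f_j(X)$, so that $\E f_j=\binom n{j+1}p^{2^{j+1}-1}$. Consider the pattern on a set of $k+1$ elements in which $\mathcal S_1$ consists of all non-empty subsets and $\mathcal S_0$ is empty. For $|I|=i\ge1$ we have
\[
\pi_I^{-1}\le q^{2^i}\le q^{i2^{k+1}/(k+1)}\le n^{4i/(k+1)}.
\]
So (\ref{eq:pattern}) holds with $U=[n]$ and $\eta=n^{-1/2}$. The corresponding variable $Z$ is a constant multiple of $f_k$. By Lemma \ref{lm:pattern}(a), $f_k=(1+o(1))\E f_k$ a.a.s.

By the regularity of $n$ and by (\ref{eq:subcritical}),
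\[
\frac{\E f_{k-1}}{\E f_k}=\frac{k+1}{n-k}\,q^{2^k}\le\frac{2(k+1)}{(\ln n)^4}\to0,\qquad
\frac{(k+2)\,\E f_{k+1}}{\E f_k}\le np^{2^{k+1}}\to0.
\]
By Markov's inequality, $f_{k-1}$ and $(k+2)f_{k+1}$ are a.a.s.\ $o(\E f_k)$.

In the notation of Theorem \ref{thm:decomp}, we have $f_k-(k+2)f_{k+1}\le a\le f_k$ and $r\le f_{k-1}$. Hence a.a.s.\ $a\ge2r$ and $a-r=(1+o(1))\E f_k$. By Theorem \ref{thm:conn}, $X$ is a.a.s.\ $(k-1)$-connected. Theorem \ref{thm:decomp} now gives the stated homotopy equivalence, with $b=a-r$. Finally, the number of clusters is at most $f_{k+1}=o(b)$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:type}(c) is restricted to regular $n$, and for clique complexes we have found summands but no full decomposition. This leaves the following questions.

1. What is the homotopy type of an HMR random complex when $n$ is not regular? The clusters are still known in this case. What is missing is the group $H_{k-1}(X)$ and the way in which the clusters are attached to the $(k-1)$-skeleton.

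2. Does $X(n,1/2)$ split as a wedge of spheres and of complexes whose number of vertices is polynomial in $\ln n$?

3. Theorem \ref{thm:clique} shows that $X(n,p)$ has torsion, a.a.s., whenever $(\ln n)^{-\varepsilon}\le p\le1/2$, for a small absolute constant $\varepsilon>0$. Kahle's conjecture concerns $p=n^{-\alpha}$. Where between these two ranges does stable universality begin?

\end{document}
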